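\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\T}{\mathbf T}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\oh}{\mathcal O}

\begin{document}

\title{Refined disk enumeration on real quintic 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disk invariants of a real quintic 3-fold split according to the mod 2
homology class of the boundary. We calculate the pieces in all degrees when
the class is taken in a connected neighborhood of the real locus preserved
by a circle with weights of opposite parity. The quintic itself need have no
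symmetry. Three open families of real quintics, one consisting of those which
miss a real Veronese surface, yield new disk potentials and nonzero
invariants of even degree. Each potential is proven to satisfy the
Picard-Fuchs equation with an algebraic inhomogeneous term and to be the
Abel-Jacobi integral of an algebraic cycle on the mirror quintic.
\end{abstract}

\maketitle
\pagestyle{plain}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

\subsection{Disk enumeration}
Let $Q\subset\CP^4$ be a nonsingular quintic defined over $\R$, with real
locus $Q_\R\subset\RP^4$. The Picard-Fuchs operator of the mirror quintic
\cite{cogp} is
$$\D=\Big(\frac d{dt}\Big)^4-5e^t\prod_{k=1}^4\Big(5\frac d{dt}+k\Big).$$
The fundamental period and the mirror map are
$$I_0(t)=\sum_{r\ge0}e^{rt}\frac{(5r)!}{(r!)^5},\qquad
T(t)=t+\frac5{I_0(t)}\sum_{r\ge1}e^{rt}\frac{(5r)!}{(r!)^5}
\sum_{s=r+1}^{5r}\frac1s .$$
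The degree of a holomorphic disk with boundary on $Q_\R$ is the degree of
its double, a real rational curve. Pandharipande, Solomon, and Walcher
\cite{psw} calculated the disk invariants of odd degree, as predicted in
\cite{wal1}:
\begin{equation}\label{psw}
\sum_{d\ odd}N^{disk}_de^{dT/2}=\frac{J(t)}{I_0(t)},\qquad
J(t)=2\sum_{d\ odd}e^{dt/2}\frac{(5d)!!}{(d!!)^5}.
\end{equation}
The series $J$ satisfies $\D J=\frac{15}8e^{t/2}$. Morrison and Walcher
\cite{mw} identified $J$ with the Abel-Jacobi integral of a pair of conics
on the mirror quintic.

Formula \eqref{psw} is the same for all real quintics, whatever the
topology of $Q_\R$. As noted in \cite[Section 1.6]{psw}, $N_d^{disk}$ is a
sum of finer invariants indexed by the class of the boundary, and the finer
invariants are not determined there. Even degree is set aside in
\cite[Sections 0.4 and 1.5]{psw}, since the relevant bundle has odd rank.
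We will see that the finer invariants do depend on the real structure, that
they can be nonzero in even degree, and that they obey mirror symmetry.

\subsection{Refined invariants}
Let $P$ be a real equation of $Q$, and let $U\subset\RP^4$ be an open set
containing $Q_\R$. For $\gamma\in H_1(U,\Z/2)$, let $N^{disk}_{d,\gamma}$
be the virtual number of disks of degree $d$ with boundary in class
$\gamma$. The definition, by a localized Euler class, is given in Section
\ref{di}. If $U$ is a tubular neighborhood, $\gamma$ ranges over
$H_1(Q_\R,\Z/2)$. Let
$$\F^{disk}_\gamma(T)=\sum_{d>0}N^{disk}_{d,\gamma}\,e^{dT/2}.$$

View $\RP^4$ as the projectivization of $V=\R\oplus\C\oplus\C$. Fix coprime
positive integers $a$ and $b$ with $a$ odd and $b$ even. The unit circle
$\T$ acts on $V$ by
$$\xi\cdot(w_0,w_1,w_2)=(w_0,\xi^aw_1,\xi^bw_2).$$
Among the orbits in $\RP^4$ are two lines and a family of conics,
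$$L=\{[0,w_1,0]\},\qquad L'=\{[0,0,w_2]\},\qquad
K_u=\{[1,0,w_2]\ :\ |w_2|=u\},$$
where $u>0$. Let $\overline P$ be the average of $P$ over $\T$. If $U$ is
$\T$-invariant, then $U$ contains $L$, $L'$, and all real zeros of
$\overline P$, see Section \ref{avg}. For $\gamma\ne0$, define
$$k_\gamma=\sum_u\epsilon(u).$$
The sum is over the positive roots $u$ of $\overline P(1,0,u)$ with
$[K_u]=\gamma$. The weight $\epsilon(u)$ is $1$ if the polynomial passes
from positive to negative values at $u$, is $-1$ in the opposite case, and
is $0$ if the sign does not change.

Define polynomials
$$R_d(y)=\begin{cases}
(1^2-y^2)(3^2-y^2)\cdots(d^2-y^2)& d\text{ odd},\\
y\,(2^2-y^2)(4^2-y^2)\cdots(d^2-y^2)& d\text{ even}.\end{cases}$$
For integers $0<e\le d$ of equal parity, let
$$C_{d,e}(x)=\frac{(5d)!!}
{2^d\,d!!\,\big(\frac{d+e}2\big)!\,\big(\frac{d-e}2\big)!\ e\,R_d(ex)}.$$
Let $C_{d,e}=0$ for all other pairs. Define
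\begin{align*}
J_x(t)&=4\sum_{d}\ \sum_{e\ odd}(-1)^{\frac{e-1}2}\,C_{d,e}(x)\,\exp(dt/2),\\
J^{ev}_x(t)&=8\sum_{d}\ \sum_{e\equiv2\ (4)}C_{d,e}(x)\,\exp(dt/2).
\end{align*}

\begin{tm}\label{tm1}
Let $Q$ be a nonsingular real quintic, and let $U$ be a connected
$\T$-invariant open set containing $Q_\R$. For every nonzero
$\gamma\in H_1(U,\Z/2)$,
$$\F^{disk}_\gamma(T(t))=
\frac{\delta_{\gamma,[L]}\,J_{b/a}(t)+\delta_{\gamma,[L']}\,J_{a/b}(t)
+k_\gamma\,J^{ev}_{a/b}(t)}{I_0(t)}.$$
\end{tm}

The series $J_x$ and $J_{1/x}$ occur in \cite[Section 3.7]{psw} as the two
halves of a localization sum. There, $x$ is an auxiliary ratio of weights
which drops out of the total,
\begin{equation}\label{total}
J_x+J_{1/x}=J.
\end{equation}
For special values of $x$, each half is a disk potential by itself.
Consider the surface
$$\Sigma_{a,b}=\big\{\,[\cos2\theta,\ \xi^a\sin\theta\cos\theta,\
\xi^b\sin^2\theta]\ :\ \xi\in\T,\ 0\le\theta\le\tfrac\pi2\,\big\}
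\subset\RP^4.$$

\begin{tm}\label{tm2}
Nonsingular real quintics disjoint from $\Sigma_{a,b}$ exist precisely when
\begin{equation}\label{res}
(a,b)=(1,2),\ (1,4),\ \text{or}\ (3,2).
\end{equation}
Let $Q$ be such a quintic, with $P(1,0,0)>0$, and let $U$ be the
complement of $\Sigma_{a,b}$. Then $H_1(U,\Z/2)$ has basis $[L],[L']$, and,
via the mirror map,
$$\F^{disk}_{[L]}=\frac{J_{b/a}}{I_0},\qquad
\F^{disk}_{[L']}=\frac{J_{a/b}}{I_0},\qquad
\F^{disk}_{[L]+[L']}=\frac{J^{ev}_{a/b}}{I_0}.$$
\end{tm}

The surface $\Sigma_{1,2}$ is the Veronese $\RP^2$ in $\RP^4$. Among the
quintics missing $\Sigma_{1,2}$ are some whose real locus is the quotient
of $S^3$ by the binary dihedral group of order 16. For these,
$H_1(Q_\R,\Z/2)=H_1(U,\Z/2)$, and Theorem \ref{tm2} gives the complete
refinement, see Section \ref{surf}.

\subsection{Real curve enumeration}
On a generic quintic, the lines and conics are finite in number and
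infinitesimally rigid, and the lines are disjoint \cite{katz,jk}. A double
cover of a line has boundary class $0$. Hence, for $d\le2$ and
$\gamma\neq0$, the number $\frac12N^{disk}_{d,\gamma}$ is a signed count of
actual real curves. Theorem \ref{tm2} yields the following lower bounds for
a generic real quintic disjoint from $\Sigma_{a,b}$.
\begin{center}
\begin{tabular}{c|ccc}
$(a,b)$&$(1,2)$&$(1,4)$&$(3,2)$\\ \hline
real lines&25&17&39\\
real conics&160&256&32
\end{tabular}
\end{center}
The unrefined count guarantees 15 real lines \cite{sol,fk,ot} and gives no
information about conics.

\subsection{Mirror symmetry}
Let $\mu=0,2,4$ in the three cases \eqref{res} respectively. Let
$\eta=(-1)^{(a+b-1)/2}$, and let
$$W=\tfrac12\big(J_{b/a}-J_{a/b}\big)+J^{ev}_{a/b}.$$
The three series of Theorem \ref{tm2} are recovered from \eqref{total} and
the odd and even parts of $W$.

\begin{tm}\label{tm3}
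In the cases \eqref{res}, $\D W$ is a rational function of the root
$v=4\eta b\,e^{t/2}+\cdots$ of the equation
$$v^2(1+\mu v)=16\,b^2e^t(1+v)^5.$$
In particular, $\D J_{b/a}$, $\D J_{a/b}$, and $\D J^{ev}_{a/b}$ are
algebraic functions of $e^t$.
\end{tm}

The function is given by formula \eqref{final} below. In the Veronese case,
$$\D W=\sum_{d>0}\frac{d(11d-6)}{64}\binom{5d/2}{d}\big(-8e^{t/2}\big)^d.$$

Let $Y_t$ be a nonsingular projective model of the mirror quintic
$$\{\,y\in(\C^*)^5\ :\ y_0+\cdots+y_4=1,\ \ y_0\cdots y_4=e^t\,\}.$$
The residue $\Omega$ of
$d\log y_1\wedge\cdots\wedge d\log y_4/(1-\sum y_j)$ is a holomorphic
3-form on $Y_t$. An \emph{Abel-Jacobi integral} is a number
$\int_\Gamma\Omega$, where $\Gamma$ is a 3-chain with rational coefficients
whose boundary is an algebraic 1-cycle. Open mirror symmetry predicts that
disk potentials are of this form \cite{mw}.

\begin{tm}\label{tm4}
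In the cases \eqref{res}, for $e^t$ sufficiently small, the numbers
$$2\pi i\,J_{b/a}(t),\qquad 2\pi i\,J_{a/b}(t),\qquad
2\pi i\,J^{ev}_{a/b}(t)$$
are Abel-Jacobi integrals on $Y_t$.
\end{tm}

The inequality $a+b\le5$ behind \eqref{res} enters on both sides of the
correspondence. On $\RP^4$, it allows an invariant quintic not divisible by
$w_0$. On $Y_t$, it makes a certain surface a conic bundle.

\subsection{Past and future work}
The invariants studied here go back to Welschinger \cite{wel} and Solomon
\cite{sol}. Real Gromov-Witten theory has since been constructed in general
\cite{teh,gz}. Formula \eqref{psw} was extended to complete intersections
in \cite{pz}, and predictions for weighted hypersurfaces appear in
\cite{kw}. Other cycles on the mirror quintic with algebraic inhomogeneous
terms were found by Walcher \cite{wal2}, who asked for their meaning in the
A-model. For the van Geemen lines, Haney \cite{han} deduces an answer from
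homological mirror symmetry and the existence of a cyclic open-closed map.
We are not aware of an earlier calculation of refined invariants of a real
quintic which differs from \eqref{psw}.

We follow \cite{psw,grzas} in removing an intersection disk from each fixed
map and summing what remains by Givental's theorem \cite{giv}. Our new step
is to work on open subsets of the moduli space, with an Euler class
localized by $P$. The equation $P$ may then be replaced by its average,
which defines a singular quintic with a circle action. The use of an
auxiliary surface to study Abel-Jacobi integrals is familiar from
\cite{js,lly}.

The general problem is not solved here. For an arbitrary real quintic, an
invariant $U$ may detect only a small quotient of $H_1(Q_\R,\Z/2)$. We
expect, but do not prove, that all refined potentials are Abel-Jacobi
integrals.

\section{Disk invariants}\label{di}

\subsection{Conventions}
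Let $M_d$ be the real locus of the nonsingular proper stack
$\overline M_{0,0}(\CP^4,d)$. It is a closed orbifold of dimension $5d+1$.
A point is a genus 0 stable map $f:C\to\CP^4$ together with a compatible
anti-holomorphic involution of $C$. The fixed set $C_\R$ is empty, a point,
or a connected tree of circles. We write $\HH=f^*\oh(1)$.

Let $F_d\to M_d$ be the bundle of rank $5d+1$ with fiber
$H^0(C,\HH^5)_\R$. Every real quintic form $P$, singular or not, defines a
section $s_P$ of $F_d$. The zeros of $s_P$ are the maps to $\{P=0\}$.

\subsection{Orientation}\label{ori}
We require a relative orientation in both parities of $d$.

\begin{lm}\label{square}
The real line bundle $\det TM_d\otimes\det F_d$ is trivial.
\end{lm}

\begin{proof}
It suffices to show that the corresponding algebraic line bundle on
$\overline M_{0,0}(\CP^4,d)$ is a square over $\R$. Let $\pi$ be the
universal curve, and let $\mathfrak M$ be the stack of prestable genus 0
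curves. By the Euler sequence, the tangent bundle has determinant
$(\det\pi_*\HH)^5\otimes\det T_{\mathfrak M}$. In terms of the Deligne
pairing \cite[Chapter XIII]{acg},
$$\det\pi_*\HH^5\cong(\det\pi_*\HH)^5\otimes\langle\HH,\HH\rangle^{10}.$$
So we need only show that $\det T_{\mathfrak M}$ is a square.

Since $\mathbf{PGL}_2$ has no characters, $\det T_{\mathfrak M}=\oh(k\delta)$,
where $\delta$ is the irreducible boundary divisor. At a curve with one
node, consider the automorphisms scaling one component. They act with
weight $1$ on the smoothing parameter and with weight $-1$ on the
infinitesimal translation of that component. The other infinitesimal
automorphisms have weight $0$. Hence $k=2$.
\end{proof}

We fix the sign by a version of the standard construction
\cite{fooo,sol}. A \emph{halved map} is a point of $M_d$ for which $C_\R$ is
a single circle, together with a choice of component $D$ of
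$C\setminus C_\R$. The irreducible component $C_0$ containing $C_\R$ is
\emph{central}.

Let $N$ be $\HH$ or $\HH^5$, and let $\ell$ be the degree of $N$ on $C_0$.
Choose an effective divisor $Z$ of nonsingular points of $D$, with degree
$\lceil\ell/2\rceil$ on $C_0$ and with the same degree as $N$ on every other
component meeting $D$. Then $N(-Z-\overline Z)$ has degree $-1$ or $0$ on
$C_0$ and degree $0$ elsewhere. Therefore, the restriction
\begin{equation}\label{restr}
H^0(C,N)_\R\to H^0(Z,N|_Z)
\end{equation}
is a surjection onto a complex vector space. For $d$ odd, the kernel is
zero. For $d$ even, the kernel is spanned by a section $\sigma_N$ without
zeros on $C_\R$.

If $D\cap C_0$ is identified with the unit disk, the possible domains form a
complex analytic stack, that of trees of spheres attached to the open disk.
The identification is unique up to the connected group $\mathbf{PSU}(1,1)$.
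With the Euler sequence, we obtain
\begin{equation}\label{tan}
TM_d=H^0(C,\HH)_\R\otimes V-\R-\mathfrak{su}(1,1)+(\text{complex terms}).
\end{equation}
Fix orientations of $\R\oplus\mathfrak{su}(1,1)$ and of $V$. The two
choices will be specified in Section \ref{signs}. Then \eqref{restr} and
\eqref{tan} orient $F_d$ and $TM_d$. For $d$ even, we use the generators
$\sigma_N$ and require $\sigma_{\HH^5}/\sigma_\HH^5>0$ on $C_\R$. A change
of sign of $\sigma_\HH$ reverses both orientations, so the relative
orientation is unaffected.

The choices of $Z$ form a connected set, and $Z$ deforms with the curve when
nonreal nodes are smoothed. We have thus defined a continuous relative
orientation on the space of halved maps. This space is connected. Indeed,
maps with irreducible domain are dense, and they are given by 5-tuples of
real binary forms outside a subset of codimension 4. Hence our orientation
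is induced by a trivialization as in Lemma \ref{square}. We fix such a
trivialization.

\subsection{Euler class formula}
For $U\subset\RP^4$ open and $\gamma\in H_1(U,\Z/2)$, let
$$M_d(U,\gamma)=\{\,f\in M_d\ :\ f(C_\R)\subset U,\ \ f_*[C_\R]=\gamma\,\}.$$
The first condition is open, and the mod 2 class is locally constant.
Suppose all real zeros of $P$ lie in $U$. The disjoint open sets
$M_d(U,\gamma)$ then cover the compact zero locus of $s_P$, so each meets
the zero locus in a compact set. The pull-back by $s_P$ of the Thom class
of $F_d$ therefore defines a class $e(F_d,s_P)$ with compact support on
$M_d(U,\gamma)$.

\begin{dfn}\label{def}
The refined disk invariant is
$$N^{disk}_{d,\gamma}=2\int_{M_d(U,\gamma)}e(F_d,s_P).$$
\end{dfn}

The factor 2 counts the two halves of a real curve. For $d$ odd and
$U=\RP^4$, Definition \ref{def} is the Euler class formula, which is
identified in \cite[Theorem 3]{psw} with the symplectic definition of
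\cite{sol}. We use Definition \ref{def} throughout and do not repeat the
comparison.

For $d$ even, $F_d$ has odd rank, so $\sum_\gamma N^{disk}_{d,\gamma}=0$.
The term $\gamma=0$, which includes curves without real points, is thus
determined by the others.

\subsection{Dependence on $Q$}

\begin{lm}\label{convex}
Let $P_0$ and $P_1$ be real quintic forms with $P_0(w)P_1(w)>0$ whenever
$[w]\notin U$. Then $P_0$ and $P_1$ define the same invariants
$N^{disk}_{d,\gamma}$.
\end{lm}

\begin{proof}
For $0\le\tau\le1$, all real zeros of $(1-\tau)P_0+\tau P_1$ lie in $U$. As
above, the resulting homotopy of sections has compact zero locus in
$M_d(U,\gamma)\times[0,1]$. So the compactly supported classes agree.
\end{proof}

The segment from $P_0$ to $P_1$ may cross the discriminant, and the topology
of the real locus may change along the way.

\section{Circle actions}

\subsection{Averaging}\label{avg}
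From now on, $U$ is connected, $\T$-invariant, and contains $Q_\R$. If
$[w]\notin U$, then $P$ has no zero on the connected set $\T\cdot w$. Hence
$P(w)\overline P(w)>0$. By Lemma \ref{convex}, we may calculate with the
equivariant section $s_{\overline P}$.

Since 5 is odd, $L$ and $L'$ both meet $Q_\R$. Since they are single
orbits, they lie in $U$.

\subsection{Equivariant weights}
We use the coordinates
$$[z_0,z_1,z_2,z_3,z_4]=[w_0,w_1,\overline w_1,w_2,\overline w_2]$$
on $\CP^4$. The $\T$-fixed points are the coordinate points
$\zeta_0,\dots,\zeta_4$. For a suitable generator
$\lambda\in H^2_\T(\mathrm{pt})$, the weights $\lambda_j$ of $\oh(1)$ at
$\zeta_j$ are
$$\lambda_0=0,\qquad\lambda_1=-\lambda_2=a\lambda,\qquad
\lambda_3=-\lambda_4=b\lambda.$$
The tangent space at $\zeta_i$ has weights $\lambda_i-\lambda_j$ for
$j\ne i$.

\subsection{Orbits}

\begin{lm}\label{orbits}
A 1-dimensional orbit in $U$ with nonzero class in $H_1(U,\Z/2)$ is $L$,
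$L'$, or a conic $K_u$.
\end{lm}

\begin{proof}
Since $U$ is connected, the class of the loop $\xi\mapsto\xi\cdot y$ does
not depend on $y\in U$. For $y\in L$, the class is $2a[L]=0$. So orbits with
stabilizer of odd order have class zero. The other orbits are fixed
pointwise by $-1\in\T$, whose fixed locus in $\RP^4$ is the union of $L$
and the plane $\{w_1=0\}$.
\end{proof}

If $\overline P(1,0,u)$ vanishes identically, then $U$ contains the plane
$\{w_1=0\}$, and all $K_u$ have class zero. The sum defining $k_\gamma$ is
therefore always finite.

\subsection{The surfaces $\Sigma_{a,b}$}\label{surf}

\begin{lm}\label{top}
The complement $U$ of $\Sigma_{a,b}$ is connected, and $[L],[L']$ is a basis
of $H_1(U,\Z/2)$. Moreover, $[K_u]=[L]+[L']$ for $u<1$, and $[K_u]=0$ for
$u>1$.
\end{lm}

\begin{proof}
All coefficients are $\Z/2$. The surface $\Sigma=\Sigma_{a,b}$ consists of a
disk with center $\zeta_0$ attached to the circle $K_1$ by a map of even
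degree $b$. So $H^2(\Sigma)=\Z/2$ and $H^3(\Sigma)=0$. By the duality
$H_k(\RP^4,U)=H^{4-k}(\Sigma)$, the set $U$ is connected, and the kernel of
$H_1(U)\to H_1(\RP^4)$ has order at most 2. The cycle $\Sigma$ lifts to
$S^4$ and hence is null-homologous in $\RP^4$. Linking with $\Sigma$ is
therefore well-defined on the kernel.

The cycle $L+L'$ bounds the annulus $\{w_0=0,\ w_1\overline w_2\ge0\}$. The
annulus meets $\Sigma$ transversally in the points $[0,\xi^a,\xi^b]$ with
$\xi^{a-b}=1$. Their number $|a-b|$ is odd.

For $u<1$, the conic $K_u$ bounds a disk in the plane $\{w_1=0\}$ which
meets $\Sigma$ only at $\zeta_0$. The local intersection number is the
winding number $a$ of $w_1$ along a small orbit in $\Sigma$, again odd. So
both $[L]+[L']$ and $[K_u]$ equal the nonzero element of the kernel. For
$u>1$, the conic bounds a M\"obius band in $U$. Finally, $[L]$ does not lie
in the kernel.
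\end{proof}

\begin{proof}[Proof of Theorem \ref{tm2} from Theorem \ref{tm1}]
The surface $\Sigma_{a,b}$ is swept out by the path
$(\cos2\theta,\sin\theta\cos\theta,\sin^2\theta)$ in $V$, which runs from
$(1,0,0)$ to $(-1,0,1)$.

Suppose $a+b\le5$, which is equivalent to \eqref{res}. Consider the
invariant quintic
$$w_0\big(w_0^2-2|w_2|^2\big)|w|^2
+c\,|w|^{5-a-b}\,\mathrm{Re}\big(w_1^b\,\overline w_2^{\,a}\big).$$
The first term is positive near both ends of the path. For $c>0$, the second
is positive on the interior. For large $c$, the sum has no zero on
$\Sigma_{a,b}$, and neither do nearby nonsingular quintics.

An invariant monomial of odd degree not involving $w_0$ has degree at least
$a+b$. If $a+b>5$, then $\overline P$ is divisible by $w_0$ and vanishes
somewhere on $\Sigma_{a,b}$. By Section \ref{avg}, so does $P$.

If $Q$ misses $\Sigma_{a,b}$ and $P(1,0,0)>0$, then $\overline P$ is positive
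along the path. Hence
$$\overline P(1,0,0)>0,\qquad\overline P(1,0,1)=-\overline P(-1,0,1)<0.$$
By Lemma \ref{top}, $k_{[L]+[L']}=1$ and $k_{[L]}=k_{[L']}=0$.
\end{proof}

The surface $\Sigma_{1,2}$ is the image of the map
$[y,\omega]\mapsto[y^2-|\omega|^2,y\omega,\omega^2]$ for
$(y,\omega)\in\R\oplus\C$. After a linear identification of $V$ with the
traceless symmetric $3\times3$ matrices, $\Sigma_{1,2}$ is the locus of
matrices with a repeated eigenvalue. The quintic $\det(M)\,\mathrm{tr}(M^2)$
has no zero there. Its real locus is nonsingular and is the
$\mathbf{SO}(3)$-orbit of the line spanned by $\mathrm{diag}(1,0,-1)$. The
stabilizer is dihedral of order 8. By moving the middle eigenvalue to zero,
$U$ deformation retracts onto the orbit. Small nonsingular perturbations
give the examples mentioned after Theorem \ref{tm2}.

\section{Localization calculation of $\F^{disk}_\gamma$}\label{loc}

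\subsection{Overview}
Let $\gamma\neq0$. Since $s_{\overline P}$ is equivariant,
$e(F_d,s_{\overline P})$ lifts to an equivariant class with compact support
on $M_d(U,\gamma)$. We apply the localization formula of \cite{ab}, in the
orbifold form of \cite{mein}. The usual proof, by exactness away from the
fixed locus and Stokes' theorem, needs only compactness of the support.

\subsection{Fixed maps}

\begin{lm}\label{fixed}
Let $f\in M_d(U,\gamma)$ be $\T$-fixed. Then $C_\R$ is a single circle. The
central component is a cyclic cover of odd degree $p$ of the
complexification of an orbit $L$, $L'$, or $K_u$ of class $\gamma$. The rest
of $f$, if any, is a conjugate pair of $\T$-fixed stable maps attached at
the two fixed points of the central component.
\end{lm}

\begin{proof}
A finite cover of $\T$ acts on $C$, commutes with the involution, and makes
$f$ equivariant. Since $\gamma\ne0$, the map $f$ is nonconstant on some
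component $C_0$ containing a real circle. The fixed points in $\CP^4$ are
isolated, so the action on $C_0$ is nontrivial. A nontrivial circle action
on $\CP^1$ which preserves $\RP^1$ has no fixed point on $\RP^1$. Hence
$C_0$ contains no real node. As $C_\R$ is connected, $C_\R\subset C_0$.

The image $f(C_\R)$ is an orbit covered $p$ times, so $\gamma$ is $p$ times
the class of the orbit. Now apply Lemma \ref{orbits}.
\end{proof}

We halve a fixed map so that the center $o$ of the disk $D\cap C_0$ maps to
$\zeta_1$ or $\zeta_3$. As in \cite{psw}, this disk is the
\emph{intersection disk}. Let $e$ be the degree of $f$ on $C_0$, and let
$m=e/2$. We use the following notation for the three types.
\begin{center}
\begin{tabular}{c|ccc}
orbit&$L$&$L'$&$K_u$\\ \hline
$\zeta_i=f(o)$&$\zeta_1$&$\zeta_3$&$\zeta_3$\\
$e$&$p$&$p$&$2p$\\
$x$&$b/a$&$a/b$&$a/b$
\end{tabular}
\end{center}
In each case, $T_oC_0$ has weight $\hbar=\lambda_i/m$, and the five weights
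$\lambda_j$ are $0$, $\pm m\hbar$, $\pm mx\hbar$. The numbers $m\pm mx$ are
$$\frac{p(a\pm b)}{2a},\qquad\frac{p(b\pm a)}{2b},\qquad\frac{p(b\pm a)}b$$
respectively. The numerators are odd and the denominators are even. Hence
\begin{equation}\label{nonint}
m\pm mx\notin\Z.
\end{equation}

\subsection{Intersection disk term}
The cover $f|_{C_0}$ is a fixed point of $M_e$ with automorphism group
$\Z/p$. The \emph{intersection disk term} is
$$\mathcal I=\frac1p\cdot\frac{e(F_e^{mov})}{e(TM_e^{mov})},$$
where the superscript denotes the part of nonzero weight.

\begin{lm}\label{disk}
For a line, $F_e$ and $TM_e$ have no fixed part, and
$$\mathcal I=2(-1)^{\frac{e-1}2}C_{e,e}(x).$$
For a conic, the fixed part of $TM_e$ is spanned by $\partial/\partial u$,
and the fixed part of $F_e$ is spanned by $z_0^5$. If these lines are
oriented by $-\partial/\partial u$ and $z_0^5$, then
$$\mathcal I=4\,C_{e,e}(x).$$
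\end{lm}

Lemma \ref{disk} is proven in Section \ref{signs}.

\subsection{Givental's correlator}
Let $E_r\to\overline M_{0,1}(\CP^4,r)$ be the complex bundle with fiber
$H^0(C,\HH^5)$. Let $\psi$ be the cotangent line class. For $i=1,3$, let
$$S_i(T,\hbar)=e^{\lambda_iT/\hbar}\Big(1+\sum_{r\ge1}
\frac{e^{rT}}{5\lambda_i\hbar}\int_{\overline M_{0,1}(\CP^4,r)}
\frac{c_{top}(E_r)\,\mathrm{ev}^*[\zeta_i]}{\hbar-\psi}\Big).$$
We use Givental's equivariant mirror theorem \cite{giv,pan} in the form
recalled in \cite[Sections 3.4 and 3.6]{psw}:
\begin{equation}\label{giv}
S_i(T(t),\hbar)=\frac1{I_0(t)}\sum_{r\ge0}e^{(\lambda_i/\hbar+r)t}
\frac{\prod_{s=1}^{5r}(5\lambda_i+s\hbar)}
{\prod_{j=0}^4\prod_{s=1}^r(\lambda_i-\lambda_j+s\hbar)}.
\end{equation}
The identity is stated there for a rank 2 torus containing $\T$, and it
restricts to $\T$ as an identity of series in $1/\hbar$. By
$\T$-localization, each integral in $S_i$ is a rational function of $\hbar$.
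So \eqref{giv} may be evaluated wherever the localization terms are regular.

\subsection{Contributions}
Consider the fixed maps of degree $d=e+2r$ with a given type and a given
$p$. Removing the central component and the conjugate half leaves an
arbitrary element of
$$\mathcal Y=\mathrm{ev}^{-1}(\zeta_i)\cap\overline M_{0,1}(\CP^4,r)^\T.$$
For $r=0$, let $\mathcal Y$ be a point. For $r>0$, the normalization
sequences give
\begin{align*}
F_d&=F_e+E_r-\oh(5)|_{\zeta_i},\\
TM_d&=TM_e+T\overline M_{0,1}(\CP^4,r)-T_{\zeta_i}\CP^4
+T_oC_0+T_oC_0\otimes\mathbb L^*,
\end{align*}
where $\mathbb L$ is the cotangent line. The last two terms move and smooth
the node. All terms other than $F_e$ and $TM_e$ are complex.

The relative orientation of Section \ref{ori} is the product of the
relative orientation in degree $e$ with the complex orientations. Indeed,
the sections vanishing on $C_0$ are mapped by \eqref{restr} complex
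linearly and isomorphically onto the sections over $Z\setminus C_0$.

The smoothing weight is never zero. If the component attached at $o$ is
contracted, the weight is $\hbar$. Otherwise, the weight is
$\hbar+(\lambda_i-\lambda_j)/s$ for some $j\neq i$ and some integer $s>0$.
Vanishing would force one of $m$, $2m$, $m\pm mx$ to equal $-s$, contrary to
\eqref{nonint}. In particular, \eqref{giv} holds at $\hbar=\lambda_i/m$.

For a line, the fixed locus is $\mathcal Y$ up to the group $\Z/p$. For
$r>0$, the contribution to the integral in Definition \ref{def} is therefore
\begin{equation}\label{cont}
\mathcal I\cdot\frac1{5\lambda_i\hbar}\int_{\overline M_{0,1}(\CP^4,r)}
\frac{c_{top}(E_r)\,\mathrm{ev}^*[\zeta_i]}{\hbar-\psi},
\end{equation}
where the integral is read as a sum of residues over $\mathcal Y$. For
$r=0$, the contribution is $\mathcal I$.

For the conics, the fixed locus is $\mathcal U\times\mathcal Y$ up to
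$\Z/p$, where
$$\mathcal U=\{\,u>0\ :\ K_u\subset U,\ [K_u]=\gamma\,\}.$$
Here $F_d$ is the sum of the trivial line spanned by $z_0^5$ and a bundle
pulled back from $\mathcal Y$. The first component of $s_{\overline P}$ is
$\overline P(1,0,u)\,z_0^5$, which has finitely many zeros in $\mathcal U$.
We may scale the second component to zero while keeping the zero locus
compact. So the localized Euler class is the product of the localized class
of the function $\overline P(1,0,u)$ and the ordinary Euler class of the
second summand. Integration over $\mathcal U$, oriented by
$-\partial/\partial u$, gives $k_\gamma$. The contribution is $k_\gamma$
times \eqref{cont}.

\subsection{Theorem \ref{tm1}}
Since $\lambda_i/\hbar=m$ and $d/2=m+r$, the generating series of the terms
\eqref{cont} is $\mathcal I\cdot S_i(T,\lambda_i/m)$. At $\hbar=\lambda_i/m$,
the ratio of the coefficients with indices $r$ and $r-1$ in \eqref{giv} is
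$$\frac{5\prod_{k=1}^4(5d-2k)}{(d^2-e^2)(d^2-e^2x^2)}.$$
On the other hand, the definition of $C_{d,e}$ gives
\begin{equation}\label{rec}
(d^2-e^2)(d^2-e^2x^2)\,C_{d,e}(x)=5\prod_{k=1}^4(5d-2k)\cdot C_{d-2,e}(x).
\end{equation}
Hence
$$C_{e,e}(x)\,S_i(T(t),\lambda_i/m)=
\frac1{I_0(t)}\sum_dC_{d,e}(x)\exp(dt/2).$$
Insert Lemma \ref{disk}, multiply by the factor 2 of Definition \ref{def},
and sum over odd $p$. The line $L$ contributes $J_{b/a}/I_0$ to the class
$[L]$. The line $L'$ contributes $J_{a/b}/I_0$ to the class $[L']$. The
conics contribute $k_\gamma J^{ev}_{a/b}/I_0$ to the class $\gamma$. By Lemma
\ref{fixed}, there are no other terms. \qed

\section{Intersection disk terms}\label{signs}

\subsection{Weights}
In \eqref{restr}, take $Z$ to be a multiple of the center $o$. The target of
\eqref{restr} then has complex weights $k\hbar$ with
$$k\in m+\Z,\qquad 0<k\le m\ \text{ for }\HH,\qquad
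0<k\le5m\ \text{ for }\HH^5.$$
For a conic, the kernels are spanned by $z_0$ and $z_0^5$. Thus
$H^0(\HH)_\R\otimes V$ has complex weights
\begin{equation}\label{wts}
k\hbar,\qquad(k\pm m)\hbar,\qquad(k\pm mx)\hbar\qquad(0<k\le m).
\end{equation}
For a conic, there is an additional summand $z_0\otimes V$. The algebra
$\mathfrak{su}(1,1)$ is the sum of the line of rotations and a complex line
of weight $\hbar$.

\subsection{Signs}
By \eqref{nonint}, exactly one weight in \eqref{wts} vanishes, namely
$(k-m)\hbar$ for $k=m$. The corresponding complex line records the value $c$
at $o$ of the coordinate $z_i$ of the map.

Let $y$ be the coordinate on the unit disk. Real sections of $\HH$ are
polynomials $\sum c_jy^j$ with $c_{e-j}=\overline c_j$. Rotation by
$\vartheta$ multiplies $c_j$ by $\exp(\sqrt{-1}\,(j-m)\vartheta)$. So the
summand $\R$ of \eqref{tan} and the rotation move $c$ in the directions $c$
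and $-\sqrt{-1}\,mc$.

For a line, these two vectors span the fixed part of
$H^0(\HH)_\R\otimes V$. They form a basis whose sign is independent of $p$
and of the line. We orient $\R\oplus\mathfrak{su}(1,1)$ so that the sign is
positive.

For a conic, the fixed part is $\R\oplus\C$, and the two vectors are $(1,c)$
and $(0,-\sqrt{-1}\,mc)$ with $|c|=u$. The quotient is spanned by
$(0,c)=u\,\partial/\partial u$, and its orientation is independent of $p$
and $u$. The moving part of $z_0\otimes V$ has Euler class
$\pm\lambda_1\lambda_3=\pm m^2x\hbar^2$. The orientation of $V$ enters only
in even degree. We choose it so that the sign is positive when the fixed
parts are oriented as in Lemma \ref{disk}.

\subsection{Proof of Lemma \ref{disk}}
The moving parts of $F_e$ and $TM_e$ have equal rank, so we may set
$\hbar=1$. All products are over positive $k\in m+\Z$. For both types,
$$\frac{\prod_{k\le5m}k}{\prod_{k\le m}k}=\frac{(5e)!!}{4^e\,e!!}.$$
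For a line, the remaining factors of $e(TM_e^{mov})$ are
$$\prod_{k\le m}(k+m)\prod_{k<m}(k-m)=(-1)^{\frac{e-1}2}e!,\qquad
\prod_{k\le m}(k^2-m^2x^2)=\frac{R_e(ex)}{2^{e+1}}.$$
For a conic, $m=p$ is odd. After including $m^2x$, the remaining factors are
$$m\prod_{k\le m}(k+m)\prod_{k<m}(k-m)=e!,\qquad
mx\prod_{k\le m}(k^2-m^2x^2)=\frac{R_e(ex)}{2^{e+1}}.$$
Apart from the sign $(-1)^{(e-1)/2}$ for a line, we find
$$\mathcal I=\frac1p\cdot\frac{(5e)!!}{4^e\,e!!}\cdot
\frac{2^{e+1}}{e!\,R_e(ex)}=\frac{2e}p\,C_{e,e}(x).$$
The factor $2e/p$ is 2 for a line and 4 for a conic. \qed

\section{Picard-Fuchs equations}\label{pf}

\subsection{Trigonometric integrals}
Let
$$A(\phi)=2\cos a\phi,\qquad B(\phi)=2\sin b\phi,\qquad
h_d=\frac{\Gamma(1+5d/2)}{\Gamma(1+d/2)\,(d!)^2}
=\frac{(5d)!!}{4^d\,d!!\,(d!)^2}.$$
For fixed $d$, write $\kappa_e=\binom d{(d-e)/2}$. By the binomial theorem,
\begin{equation}\label{four}
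\begin{aligned}
B^d&=2\sum_{e>0\ odd}(-1)^{\frac{e-1}2}\kappa_e\sin(eb\phi)
&&\text{for $d$ odd},\\
A^d&=\kappa_0+2\sum_{e>0\ even}\kappa_e\cos(ea\phi)&&\text{for $d$ even}.
\end{aligned}
\end{equation}

\begin{lm}\label{int}
Let $0<e\le d$. For $d$ and $e$ odd,
$$h_d\,\kappa_e\int_0^{\pi/2}A^d\cos(eb\phi)\,d\phi
=\frac{\eta e}a\,C_{d,e}(b/a).$$
For $d$ and $e$ even,
$$h_d\,\kappa_e\int_0^{\pi/2}B^d\sin(ea\phi)\,d\phi=
\begin{cases}\frac{2e}b\,C_{d,e}(a/b)&e\equiv2\ (4),\\
0&e\equiv0\ (4).\end{cases}$$
\end{lm}

\begin{proof}
The vanishing follows from the substitution $\phi\mapsto\pi/2-\phi$. In the
other two cases, let $y=eb/a$ or $y=ea/b$, and let
$$i_d=\int_0^{a\pi/2}\cos^d\theta\cos y\theta\,d\theta\qquad\text{or}\qquad
i_d=\int_0^{b\pi/2}\sin^d\theta\sin y\theta\,d\theta$$
respectively. Two integrations by parts give
$(d^2-y^2)\,i_d=d(d-1)\,i_{d-2}$. The initial values are
$i_1=\eta/(1-y^2)$ and $i_0=2/y$. So $i_d$ is $\eta\,d!/R_d(y)$ in the first
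case and $2\,d!/R_d(y)$ in the second.
\end{proof}

In the cases \eqref{res}, the multiple angle formulas give
\begin{equation}\label{prod}
A(\phi)B(\phi)=4b\,\sin\phi\,(1-\tau)(1-\mu\tau),\qquad\tau=\sin^2\phi.
\end{equation}
Let $\Phi(v)=(1+v)^{5/2}(1+\mu v)^{-1/2}$. We write $[v^d]$ for the
coefficient of $v^d$.

\begin{lm}\label{beta}
For $d\ge3$,
$$h_d\int_0^1\tau^{d/2}(1-\tau)^d(1-\mu\tau)^d\,g(\tau)\,d\tau
=[v^d]\ \Phi(v)^d\,\widehat g(v)$$
for each of the following pairs:
$$\renewcommand{\arraystretch}{1.7}
\begin{array}{c|cccc}
g&\frac1\tau&\frac1{\tau^2}&\frac1{1-\tau}&\frac1{(1-\tau)^2}\\ \hline
\widehat g&\frac2d&\frac{10(1+\mu v)}{(d-2)(1+v)}&\frac1{d(1+\mu v)}&
\frac5{2(d-1)(1+v)(1+\mu v)}
\end{array}$$
\end{lm}

\begin{proof}
Let $n=d/2$ and $g=\tau^{-i}(1-\tau)^{-j}$. Expand $(1-\mu\tau)^d$ and apply
Euler's beta integral. The left side becomes
$$\frac{\Gamma(5n+1)\,\Gamma(n+1-i)\,(d-j)!}{\Gamma(5n+2-i-j)\,\Gamma(n+1)\,d!}
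\sum_{k=0}^d\binom{5n+1-i-j}{d-k}\binom{i-1-n}k\mu^k.$$
The sum is $[v^d]\,(1+v)^{5n+1-i-j}(1+\mu v)^{i-1-n}$.
\end{proof}

\subsection{Proof of Theorem \ref{tm3}}
Let $g_d$ be the coefficient of $\exp(dt/2)$ in $\D W$. By \eqref{total},
$W=J_{b/a}+J^{ev}_{a/b}-\frac12J$, and the last term affects only $g_1$. By
\eqref{rec}, the operator $\D$ acts on the series
$\sum_dC_{d,e}(x)\exp(dt/2)$ by multiplying the term of index $d$ by
$$\tfrac1{16}\big(d^4-(d^2-e^2)(d^2-e^2x^2)\big)
=\tfrac1{16}\,e^2\big((1+x^2)d^2-x^2e^2\big).$$
Let $\mathcal E=(a^2+b^2)d^2\,\partial_\phi+\partial_\phi^3$. For $d\ge3$, we
claim
\begin{equation}\label{gd}
8ab\,\eta^dg_d=h_d\int_0^{\pi/2}A^d\,\mathcal E(B^d)\,d\phi
=-h_d\int_0^{\pi/2}B^d\,\mathcal E(A^d)\,d\phi.
\end{equation}
The two integral expressions agree by integration by parts, since $B^d$
vanishes to order $d$ at both ends. By \eqref{four} and Lemma \ref{int}, the
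left side equals the first expression for $d$ odd and the second for $d$
even. The claim follows.

Differentiation gives
\begin{align*}
\mathcal E(A^d)&=\Big(b^2d^2+\frac{a^2(d-1)(d-2)}{\cos^2a\phi}\Big)
\partial_\phi A^d,\\
\mathcal E(B^d)&=\Big(a^2d^2+\frac{b^2(d-1)(d-2)}{\sin^2b\phi}\Big)
\partial_\phi B^d.
\end{align*}
If $a=1$, we use the second expression in \eqref{gd} and
$\cos^2\phi=1-\tau$. If $(a,b)=(3,2)$, we use the first and
$\sin^22\phi=4\tau(1-\tau)$. In both cases,
$$16ab\,\eta^dg_d=d\,h_d\int_0^1(AB)^d\,g(\tau)\,d\tau,$$
where $g$ is respectively
\begin{gather*}
\frac{b^2d^2}{1-\tau}+\frac{(d-1)(d-2)}{(1-\tau)^2},\\
9d^2\Big(\frac1\tau-\frac1{1-\tau}\Big)
+(d-1)(d-2)\Big(\frac1{\tau^2}-\frac1{(1-\tau)^2}\Big).
\end{gather*}
By \eqref{prod} and Lemma \ref{beta},
\begin{equation}\label{final}
g_d=\frac{(4\eta b)^d}{16ab}\ [v^d]\ \Phi(v)^d\,G_d(v).
\end{equation}
Here, for $a=1$,
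$$G_d=\frac{b^2d^2}{1+\mu v}+\frac{5d(d-2)}{2(1+v)(1+\mu v)},$$
and, for $(a,b)=(3,2)$,
$$G_d=\frac{9d^2(1+8v)}{1+4v}+\frac{10d(d-1)(1+4v)}{1+v}
-\frac{5d(d-2)}{2(1+v)(1+4v)}.$$
Formula \eqref{final} also holds for $d\le2$, by direct evaluation. In the
three cases \eqref{res}, both sides equal
$-\frac{25}{16},-\frac{17}{16},\frac{39}{16}$ for $d=1$ and $320,512,-64$ for
$d=2$. Both vanish for $d=0$.

Let $y=4\eta b\,e^{t/2}$. The root $v$ in Theorem \ref{tm3} solves
$v=y\,\Phi(v)$. For any power series $G$, Lagrange inversion gives
$$\sum_{d\ge0}y^d\,[v^d]\,\Phi^dG=\frac{G(v)}{1-v\Phi'(v)/\Phi(v)}.$$
The function $\Phi'/\Phi$ is rational, and $G_d$ is a polynomial in $d$ with
coefficients in $\Q(v)$. Multiplication by $d$ corresponds to the operator
$$y\frac d{dy}=\frac v{1-v\Phi'/\Phi}\,\frac d{dv},$$
which preserves $\Q(v)$. Hence $\D W\in\Q(v)$. The odd and even parts of
$\D W$ in $e^{t/2}$ are then algebraic as well. \qed

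\section{Algebraic cycles}

\subsection{Overview}
Assume \eqref{res}. The Abel-Jacobi integrals on $Y_t$ form a $\Q$-vector
space. We write the potentials as integrals of $\Omega$ over chains with
boundary on a surface, and then replace the boundaries by algebraic curves.

Consider the rectangle and the triangle
$$\Delta_0=\{\,|a\alpha|\le\tfrac\pi2,\ 0\le b\beta\le\pi\,\},\qquad
\Delta_1=\{\,0\le\beta\le\alpha\le\tfrac\pi2\,\}$$
in the $(\alpha,\beta)$-plane. The function $A(\alpha)B(\beta)$ vanishes on
every edge except the diagonal edge of $\Delta_1$. For $j=0,1$, let
$$\Psi_j(\varepsilon)=2ab\sum_{d\ge0}h_d\,\varepsilon^d
\iint_{\Delta_j}A(\alpha)^dB(\beta)^d\,d\alpha\,d\beta.$$

\begin{lm}\label{psi}
We have
\begin{align*}
\Psi_0(e^{t/2})&=4J+2\pi^2I_0,\\
\Psi_1(\eta e^{t/2})&=-J_{b/a}-J^{ev}_{a/b}+(-1)^{b/2}J
+\tfrac{ab}4\pi^2I_0.
\end{align*}
\end{lm}

\begin{proof}
Let $\omega_d=\int_0^{\pi/2}(2\sin\theta)^d\,d\theta$. By Wallis' formula,
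$h_d\,\omega_d^2$ equals $(5d)!!/(d!!)^5$ for $d$ odd and
$\frac{\pi^2}4(5r)!/(r!)^5$ for $d=2r$. The integral over $\Delta_0$ is
$4\omega_d^2/ab$, which gives the first formula.

For $d$ odd, \eqref{four} yields
$$b\int_0^\alpha B^d\,d\beta=\omega_d
-2\sum_e(-1)^{\frac{e-1}2}\frac{\kappa_e}e\cos(eb\alpha),\qquad
a\int_0^{\pi/2}A^d\,d\alpha=(-1)^{\frac{a-1}2}\omega_d.$$
For $d$ even,
$$a\int_\beta^{\pi/2}A^d\,d\alpha=a\kappa_0\big(\tfrac\pi2-\beta\big)
-2\sum_e\frac{\kappa_e}e\sin(ea\beta),$$
and $\int_0^{\pi/2}(\frac\pi2-\beta)B^d\,d\beta=\frac{\pi^2}8\kappa_0$ by the
symmetry $\beta\mapsto\frac\pi2-\beta$. The second formula now follows from
Lemma \ref{int}.
\end{proof}

\begin{pr}\label{aj}
If $\varepsilon^2=e^t$ is sufficiently small, then
$2\pi i\,\Psi_0(\varepsilon)$ and $2\pi i\,\Psi_1(\varepsilon)$ are
Abel-Jacobi integrals on $Y_t$.
\end{pr}

Both signs of $\varepsilon$ are allowed, so the odd and even parts of
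$2\pi i\,\Psi_j$ are separately Abel-Jacobi integrals. Theorem \ref{tm4} thus
follows from Proposition \ref{aj}, Lemma \ref{psi}, and \eqref{total}.

\subsection{Vanishing cycles}
Let $X$ be the affine 3-fold with coordinates
$e^{i\alpha},e^{i\beta}\in\C^*$ and $\rho,s_1,s_2\in\C$ defined by
$$\rho^2+s_1+s_2=1,\qquad\rho\,s_1s_2=\varepsilon A(\alpha)B(\beta).$$
A rational map from $X$ to $Y_t$ is given by
$$(y_0,\dots,y_4)=\Big(\rho^2,\ \frac{s_1e^{ia\alpha}}A,\
\frac{s_1e^{-ia\alpha}}A,\ \frac{-is_2e^{ib\beta}}B,\
\frac{is_2e^{-ib\beta}}B\Big).$$
The pull-back of $\Omega$, again denoted $\Omega$, is
$$\pm4ab\ d\alpha\wedge d\beta\wedge\frac{d\log s_1}{2\rho^2-s_2}.$$

Near $(\rho,s_1,s_2)=(1,0,0)$, the functions $\rho s_1$ and $s_2$ are
coordinates on the surface $\rho^2+s_1+s_2=1$. For small $q$, let
$$\delta_q=\{\,\rho s_1s_2=q,\ \ |\rho s_1|=|s_2|\,\}$$
be the vanishing circle, oriented by $\arg s_1$. It is a point for $q=0$. On
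the curve $\rho s_1s_2=q$, the form $d\log s_1/(2\rho^2-s_2)$ is the residue
of
$$\frac{d\log s_1\wedge d\log s_2}{2\rho^2\,\big(1-q/(\rho s_1s_2)\big)}.$$
Integration over a small torus $|s_1|=|s_2|=\text{const}$ gives
$$\int_{\delta_q}\frac{d\log s_1}{2\rho^2-s_2}
=\pi i\sum_{d\ge0}q^d\,[s_1^ds_2^d]\,(1-s_1-s_2)^{-1-d/2}
=\pi i\sum_{d\ge0}h_d\,q^d.$$
Let $\Gamma_j\subset X$ be the compact semialgebraic 3-chain swept out by the
circles $\delta_{\varepsilon A(\alpha)B(\beta)}$ over $\Delta_j$. Then
$$\int_{\Gamma_j}\Omega=\pm2\pi i\,\Psi_j(\varepsilon).$$
The boundary of $\Gamma_j$ lies on the surface
$S=\{e^{i\alpha}=e^{i\beta}\}\subset X$.

\subsection{A conic bundle}
Let $\mathbf G\cong(\Z/2)^2$ be generated by the involutions
$$(\alpha,\beta,\rho)\mapsto(-\alpha,-\beta,-\rho),\qquad
(\alpha,\beta,\rho)\mapsto(\alpha+\pi,\beta+\pi,-\rho),$$
which fix $s_1$ and $s_2$. The group $\mathbf G$ preserves $X$, $S$, and
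$\Omega$.

\begin{lm}\label{ruled}
The surface $S/\mathbf G$ is covered by rational curves.
\end{lm}

\begin{proof}
The function field of $S$ is generated by $e^{i\alpha},s_1,s_2$. The subfield
generated by $\tau=\sin^2\alpha$, $s_1$, and $s_2$ is fixed by $\mathbf G$
and has index at most 4, so it is the field of invariants. By \eqref{prod},
the relation among these generators is
$$(1-s_1-s_2)\,s_1^2s_2^2=16\,b^2e^t\,\tau(1-\tau)^2(1-\mu\tau)^2.$$
For each $\nu\in\C^*$, this surface contains the plane conic
$$s_1s_2=\nu(1-\tau)(1-\mu\tau),\qquad
\nu^2(1-s_1-s_2)=16\,b^2e^t\,\tau.$$
A general point lies on one of these conics.
\end{proof}

\subsection{Proof of Proposition \ref{aj}}
Each of the functions $\rho s_1s_2$, $A(\alpha)B(\beta)$, and
$A(\alpha)B(\alpha)$ has finitely many critical values. For small
$\varepsilon\ne0$, singularities of $X$ and $S$ can therefore occur only where
$\rho s_1s_2=0$. The curve $\rho s_1s_2=0$ on the surface
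$\rho^2+s_1+s_2=1$ has four ordinary nodes, and the zeros of $A$ and $B$ are
simple. So $X$ has only ordinary double points, all lying over $A=B=0$. The
surface $S$ is singular only at those double points of $X$ which it
contains, and has ordinary double points there.

Let $X'$ be the blow-up of the double points. The exceptional divisor $E$ is
a disjoint union of nonsingular quadrics. The strict transform $S'$ of $S$ is
nonsingular, and $S'\cap E$ is a disjoint union of nonsingular conics.

The strict transform $\Gamma'$ of $\Gamma_j$ has boundary in $S'\cup E$. Since
$H_1(S'\cap E)=0$, the Mayer-Vietoris sequence gives
$$[\partial\Gamma']=\sigma+\sigma_E\in H_2(S'\cup E),\qquad
\sigma\in H_2(S'),\quad\sigma_E\in H_2(E).$$
Average over $\mathbf G$, with rational coefficients. The integral of $\Omega$
is unchanged, and $\sigma$ becomes invariant. The class $\sigma_E$ is
algebraic, as are all classes in $H_2(E,\Q)$.

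Choose a nonsingular projective $\mathbf G$-equivariant compactification
$\overline X$ of $X'$ in which the closure $\overline S$ of $S'$ is
nonsingular. By Lemma \ref{ruled}, $\overline S$ has no nonzero invariant
holomorphic 2-form. So the invariant class $\sigma$ pairs to zero with every
holomorphic 2-form. By the Lefschetz $(1,1)$ theorem, $\sigma$ is algebraic
on $\overline S$.

We may therefore add to $\Gamma'$ a 3-chain in $\overline S\cup E$ so that the
boundary becomes an algebraic 1-cycle. A holomorphic 3-form vanishes on a
complex surface, so the integral is still $\pm2\pi i\,\Psi_j(\varepsilon)$.
Finally, the graph of the rational map from $\overline X$ to $Y_t$ is a
correspondence, and the Abel-Jacobi map commutes with correspondences. Hence
$2\pi i\,\Psi_j(\varepsilon)$ is an Abel-Jacobi integral on $Y_t$. \qed

\section{Tables}

Following the Ooguri-Vafa formula \cite{ov}, as in \cite{psw}, define
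$n^{disk}_{d,\gamma}$ for $\gamma\ne0$ by
$$N^{disk}_{d,\gamma}=\sum_{k|d,\ k\ odd}k^{-2}\,n^{disk}_{d/k,\gamma}.$$
Table \ref{t1} lists the first values for the quintics of Theorem \ref{tm2}.
In odd degree, the two classes sum to the numbers $30$, $1530$, $1088250$ of
\cite{psw}. All entries are integers. We do not prove integrality in general.

\begin{table}[h]
\caption{}\label{t1}
\begin{tabular}{c|c|rrr}
$d$&$\gamma$&$(1,2)$&$(1,4)$&$(3,2)$\\ \hline
1&$[L]$&$-10$&$-2$&$54$\\
1&$[L']$&$40$&$32$&$-24$\\
2&$[L]+[L']$&$320$&$512$&$-64$\\
3&$[L]$&$-6230$&$2618$&$9514$\\
3&$[L']$&$7760$&$-1088$&$-7984$\\
4&$[L]+[L']$&$145280$&$199680$&$-127360$\\
5&$[L]$&$-3470350$&$3657690$&$6174770$\\
5&$[L']$&$4558600$&$-2569440$&$-5086520$\\
6&$[L]+[L']$&$97317120$&$166062080$&$-120519936$
\end{tabular}
\end{table}

\end{document}
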